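# A short proof of the classification of Bergman isometries from the disk into the symmetrized bidisk

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jain proved that a holomorphic isometric embedding $(\mathbb D,k\,ds^2)\to(\mathbb G_2,ds^2)$, with $k$ a positive integer, exists only for $k=1$ and $k=3$, and is then unique up to automorphisms. We give a short proof that treats all $k$ at once. Starting from the formula for the Bergman kernel, the classification needs only linear algebra and elementary complex analysis. We also show that the result holds for all real $k>0$.

## 1. Introduction

Let $\mathbb D$ be the unit disk and let $\sigma(\lambda_1,\lambda_2)=(\lambda_1+\lambda_2,\lambda_1\lambda_2)$. The *symmetrized bidisk* is the domain $\mathbb G_2=\sigma(\mathbb D^2)$. Write $ds^2_{\mathbb D}$ and $ds^2_{\mathbb G_2}$ for the Bergman metrics. Their potentials are $-2\log(1-|z|^2)$ and $\log K(x,x)$, where $K$ is the Bergman kernel of $\mathbb G_2$.

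Call a holomorphic map $F:\mathbb D\to\mathbb G_2$ a *$k$-isometry* if $F^*ds^2_{\mathbb G_2}=k\,ds^2_{\mathbb D}$. Each $\alpha\in\operatorname{Aut}(\mathbb D)$ induces an automorphism
$$\widehat\alpha:\sigma(\lambda_1,\lambda_2)\mapsto\sigma(\alpha(\lambda_1),\alpha(\lambda_2))$$
of $\mathbb G_2$. A *reparametrization* of $F$ is a map $\widehat\alpha\circ F\circ\beta$ with $\alpha,\beta\in\operatorname{Aut}(\mathbb D)$. A reparametrization of a $k$-isometry is again a $k$-isometry. Using the principal square root, put
$$F_R(z)=(2z,z^2),\qquad F_N(z)=\Big(\sqrt2\,\big(\sqrt{1+z}-1\big),\ 1-\sqrt{1+z}\Big).$$

**Theorem 1** (Jain [6, Theorem 1.1]).

(a) *Let $k$ be a positive integer and let $F$ be a $k$-isometry. Then either $k=3$ and $F$ is a reparametrization of $F_R$, or $k=1$ and $F$ is a reparametrization of $F_N$.*

(b) *The map $F_R$ is a $3$-isometry and $F_N$ is a $1$-isometry. Both are embeddings, and neither is totally geodesic. There is no holomorphic map $G:\mathbb D\to\mathbb D^2$ with $F_N=\sigma\circ G$.*

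### The previous proof

To my knowledge, the only earlier proof is the one in [6]. It has three stages.

1. Boundary estimates for the kernel, together with a rationality result for maps whose cluster set lies in the distinguished boundary, give $k\in\{1,2,3\}$ and lead to the classification for $k=3$.
2. The value $k=2$ is excluded using a winding number argument, the expansion of $K$ in Schur polynomials, and a degree count.
3. For $k=1$, the image is shown to lie on a projective algebraic curve. Normalization of this curve and two applications of Bézout's theorem show that the numerator of $K$ has rank one along $F$. The map is then computed.

### What is new

We split into cases according to whether the discriminant $s^2-4p$ vanishes identically along $F$. If it does, the classification is immediate. If it does not, one rearrangement of the isometry equation, identity (6) below, shows that the numerator of $K$ along $F$ is locally a *unit in the ring of finite-rank kernels*. An eigenvector argument shows that such a unit has rank one.

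This works for every $k$. It makes stages 1 and 2 unnecessary and replaces all the algebraic geometry in stage 3. The only result about $\mathbb G_2$ that we quote is the kernel formula of Edigarian and Zwonek [4].

A short additional argument removes the integrality hypothesis of [6].

**Theorem 2.** *Theorem 1(a) holds for every real $k>0$.*

### Credit

The two examples, the form (2) of the kernel, and the passage from rank one to $F_N$ (Steps 2 and 3 below) follow [6]. Identity (6) is an algebraic counterpart of an observation made there: where the numerator of $K$ vanishes, the denominator is governed by the discriminant. No result of [6] is assumed.

Polarizing the isometry equation goes back to Calabi [1], and the algebra of finite-rank functions to Umehara [8]. Lemma 3 is a special case of the known description of units in a tensor product (Rosenlicht [7]; see also Jaffe [5]). We prove it directly.

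## 2. Preliminaries

### The kernel

For $x=(s,p)=\sigma(\lambda_1,\lambda_2)$ and $y=(t,r)=\sigma(\mu_1,\mu_2)$ in $\mathbb C^2$, put
$$H(x,y)=2-s\bar t+2p\bar r,\qquad \Delta(x)=s^2-4p=(\lambda_1-\lambda_2)^2,$$
$$A=(1-\lambda_1\bar\mu_1)(1-\lambda_2\bar\mu_2),\qquad B=(1-\lambda_1\bar\mu_2)(1-\lambda_2\bar\mu_1).$$
Then $A+B=H(x,y)$ and $B-A=(\lambda_1-\lambda_2)(\bar\mu_1-\bar\mu_2)$, so
$$4AB=H(x,y)^2-\Delta(x)\overline{\Delta(y)}.\tag{1}$$
By [4, Proposition 11], $K(x,y)=H(x,y)/(\pi AB)^2$ for $x,y\in\mathbb G_2$. That is,
$$K(x,y)=\frac{16}{\pi^2}\,\frac{H(x,y)}{\big(H(x,y)^2-\Delta(x)\overline{\Delta(y)}\big)^2}.\tag{2}$$
When $\mu=\lambda\in\mathbb D^2$, both $A$ and $B$ are positive. Hence
$$H(x,x)=A+B>|B-A|=|\Delta(x)|\qquad(x\in\mathbb G_2).\tag{3}$$

### Self-maps of the disk

We use the following standard fact.

**(SP)** *If $g:\mathbb D\to\mathbb D$ is holomorphic and $g^*ds^2_{\mathbb D}=c\,ds^2_{\mathbb D}$ for a constant $c>0$, then $c=1$ and $g\in\operatorname{Aut}(\mathbb D)$.*

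Indeed, $ds^2_{\mathbb D}$ has constant curvature $\kappa\neq0$, and the two sides have curvatures $\kappa$ and $\kappa/c$. So $c=1$, and the equality case of the Schwarz–Pick lemma applies.

### Finite-rank kernels

Let $U\subset\mathbb C$ be an open disk. A function $u$ on $U\times U$ has *finite rank* if it is a finite sum
$$u(z,w)=\sum_j a_j(z)\overline{b_j(w)}$$
with $a_j,b_j$ holomorphic on $U$. These functions form a ring. Write $u_w=u(\cdot,w)$. If $u$ has finite rank, the functions $u_w$ span a finite-dimensional space.

**Lemma 3.** *If $u$ and $v$ have finite rank and $uv=1$, then $u_a/u_b$ is constant for all $a,b\in U$.*

*Proof.* Let $W$ be the span of the functions $v_w=1/u_w$, $w\in U$, and let $m=\dim W\ge1$. Let $E$ be the span of all products $u_{w_1}\cdots u_{w_{m-1}}$ with $w_j\in U$ (so $E=\mathbb C$ if $m=1$). Then $E$ is a nonzero finite-dimensional space of holomorphic functions on $U$. We claim that
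$$u_{w_1}\cdots u_{w_m}/u_b\in E\qquad\text{for all }w_1,\dots,w_m\in U.\tag{4}$$

Call a tuple $(w_1,\dots,w_m)$ *good* if $v_{w_1},\dots,v_{w_m}$ is a basis of $W$. For a good tuple, $1/u_b=\sum_jc_j/u_{w_j}$ with constants $c_j$. Multiplying by $u_{w_1}\cdots u_{w_m}$ gives (4).

At least one good tuple exists, and for it we can choose $z_1,\dots,z_m\in U$ with $\det[v(z_i,w_j)]\ne0$. With the $z_i$ fixed, this determinant is antiholomorphic in $(w_1,\dots,w_m)$, so it is nonzero on a dense subset of $U^m$. Thus good tuples are dense. Being finite-dimensional, $E$ is closed under locally uniform limits, and (4) follows for all tuples.

Taking $w_m=a$ in (4) shows that multiplication by $u_a/u_b$ maps $E$ into itself. This linear map has an eigenvector $g\not\equiv0$, with eigenvalue $c$ say. Then $(u_a/u_b-c)g\equiv0$, so $u_a/u_b\equiv c$. ∎

## 3. Proof of Theorem 1(a)

Let $F=(S,P)$ be a $k$-isometry, and put
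$$\delta=\Delta\circ F=S^2-4P,\qquad h(z,w)=H(F(z),F(w))=2-S(z)\overline{S(w)}+2P(z)\overline{P(w)}.$$

**The case $\delta\equiv0$.** Here $F=\sigma(g,g)=F_R\circ g$, where $g=S/2$ maps $\mathbb D$ into $\mathbb D$. Since $h(z,z)=2(1-|g(z)|^2)^2$, formula (2) gives
$$K(F,F)=\frac{2}{\pi^2(1-|g|^2)^6}.$$
So $k\,ds^2_{\mathbb D}=3\,g^*ds^2_{\mathbb D}$. By (SP), $k=3$ and $g\in\operatorname{Aut}(\mathbb D)$, as required.

From now on assume $\delta\not\equiv0$.

**Step 1: $h$ has rank one.** The isometry condition says that $\log K(F(z),F(z))+2k\log(1-|z|^2)$ is harmonic on $\mathbb D$. It therefore equals $\log(16/\pi^2)-\log|f|^2$ for some zero-free holomorphic function $f$. Put
$$d(z,w)=\delta(z)\overline{\delta(w)},\qquad e(z,w)=f(z)\overline{f(w)}\,(1-z\bar w)^{2k}.$$
By (2), the identity
$$(h^2-d)^2=h\,e\tag{5}$$
holds for $z=w$. Both sides are holomorphic in $(z,\bar w)$, so it holds on all of $\mathbb D\times\mathbb D$. Rearranging,
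$$\boxed{\,h\cdot(e-h^3+2hd)=d^2.\,}\tag{6}$$

The functions $h$ and $d$ have finite rank. So does $e$, because $k$ is a positive integer. Choose a disk $U\subset\mathbb D$ on which $\delta$ has no zeros. On $U\times U$ the function $1/d$ has finite rank, so (6) shows that $h$ has an inverse of finite rank there.

Fix $b\in U$. By Lemma 3, $h(z,w)/h(z,b)$ does not depend on $z$, so it equals $h(b,w)/h(b,b)$. Since $h(b,w)=\overline{h(w,b)}$ and $h(b,b)>0$, we get
$$h(z,w)=q(z)\overline{q(w)},\qquad\text{where } q=h(\cdot,b)/\sqrt{h(b,b)}.\tag{7}$$
The function $q$ is holomorphic on $\mathbb D$, and (7) extends from $U\times U$ to $\mathbb D\times\mathbb D$ by the identity theorem.

**Step 2: $k=1$.** By (3) and (7), $|q|^2>|\delta|$. So $q$ has no zeros, and $\varphi=\delta/q^2$ maps $\mathbb D$ into $\mathbb D$. Formula (2) becomes
$$K(F,F)=\frac{16}{\pi^2\,|q|^6\,(1-|\varphi|^2)^2}.$$
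As $\log|q|$ is harmonic, $k\,ds^2_{\mathbb D}=\varphi^*ds^2_{\mathbb D}$. By (SP), $k=1$ and $\varphi\in\operatorname{Aut}(\mathbb D)$.

**Step 3: identifying $F$.** The automorphism $\varphi$ has a zero, so $\delta$ has one too, and $F$ passes through a point $\sigma(\lambda,\lambda)$. After a reparametrization we may therefore assume $F(0)=(0,0)$. The maps $\widehat\alpha$ preserve the set $\{\Delta=0\}$, so Steps 1 and 2 apply to the new map. We keep the same notation.

Now $q(z)\overline{q(0)}=h(z,0)=2$. Hence $q$ is constant, $|q|^2=2$ and $h\equiv2$. This has two consequences.

- We have $|S|^2=2|P|^2$, so $S=-\sqrt2\,cP$ for a constant $c$ with $|c|=1$.
- The automorphism $\varphi$ fixes $0$ and so is a rotation. Thus $\delta(z)=q^2\varphi(z)=2\eta z$ with $|\eta|=1$.

Apply the automorphism $(s,p)\mapsto(cs,c^2p)$, which is induced by $\lambda\mapsto c\lambda$. This makes $S=-\sqrt2P$ and multiplies $\delta$ by $c^2$. Then rotate the variable $z$ to make $\delta(z)=2z$.

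We now have $2P^2-4P=2z$, that is, $(1-P)^2=1+z$. Since $P(0)=0$, it follows that $P=1-\sqrt{1+z}$, and $F=F_N$. ∎

## 4. Proof of Theorem 1(b)

**Both maps are isometric embeddings.** Clearly $F_R(\mathbb D)\subset\mathbb G_2$. Along $F_N$ we have $H(x,x)=2$ and $\Delta(x)=2z$, so
$$H(x,x)^2-|\Delta(x)|^2=4(1-|z|^2)>0.$$
Every point of $\partial\mathbb G_2$ has the form $\sigma(\lambda_1,\lambda_2)$ with $|\lambda_1|=1$, and there the left side vanishes by (1). So the connected set $F_N(\mathbb D)$ misses $\partial\mathbb G_2$. It contains $(0,0)$, and hence lies in $\mathbb G_2$. By (2),
$$K(F_R,F_R)=\frac{2}{\pi^2(1-|z|^2)^6},\qquad K(F_N,F_N)=\frac{2}{\pi^2(1-|z|^2)^2}.$$
Thus $F_R$ is a $3$-isometry, $F_N$ is a $1$-isometry, and both are proper. They are embeddings because they have the holomorphic left inverses $s/2$ and $\Delta/2$, respectively.

**$F_N$ does not lift.** If $F_N=\sigma(g_1,g_2)$ with $g_1,g_2$ holomorphic, then $(g_1-g_2)^2=\Delta\circ F_N=2z$. But the square of a holomorphic function has no simple zero.

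**Neither map is totally geodesic.** By (2), with $H=H(x,x)$,
$$\log K(x,x)=\text{const}-3\log H-2\log\big(1-|\Delta|^2/H^2\big).$$
In the Taylor series at the origin, the part of degree one in $(\bar s,\bar p)$ is
$$\tfrac32s\bar s-3p\bar p-2(s^2-4p)\bar p=\tfrac32\,s\,\bar s+(5p-2s^2)\,\bar p.$$
So the metric at the origin is $\operatorname{diag}(\tfrac32,5)$. Among the Christoffel symbols $\Gamma^l_{ij}=\sum_m g^{l\bar m}\partial_i\partial_j\partial_{\bar m}\log K$, the only nonzero one at the origin is $\Gamma^p_{ss}=-\tfrac45$. For a holomorphic curve $F=(S,P)$ with $F(0)=(0,0)$, this gives
$$\nabla_{F'}F'\big|_{z=0}=F''(0)-\big(0,\tfrac45S'(0)^2\big).$$
If the curve is totally geodesic, this vector is a complex multiple of $F'(0)$.

- For $F_R$, the vector is $(0,-\tfrac65)$, while $F_R'(0)=(2,0)$.
- For $F_N$, the vector is $-\tfrac12F_N'(0)-(0,\tfrac25)$, while $F_N'(0)=(\tfrac1{\sqrt2},-\tfrac12)$.

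In neither case is it a multiple of $F'(0)$. This completes the proof of Theorem 1. ∎

For a fuller study of this metric and its connection, see Cho and Yuan [3].

## 5. Real constants: proof of Theorem 2

This section is not needed for Theorem 1. Let $k>0$ be real. Identity (5) holds as before, with the principal branch of $(1-z\bar w)^{2k}$. Section 3 used the integrality of $k$ only to show that $h$ has a finite-rank inverse on $U\times U$, so it is enough to prove this again.

We first show that $k$ is rational. (A general rationality statement of this kind is [2, Theorem 2.1(iii)]; we give a direct argument.) Let $L=\mathbb C(S,P)$, a subfield of the field of meromorphic functions on $\mathbb D$. For each $w\in\mathbb D$, the functions $h_w$ and $d_w$ lie in $L$, and $h_w\not\equiv0$ by (3). By (5), $e_w\in L$. The function $\psi_w(z)=(1-z\bar w)^{2k}$ is a constant multiple of $e_w/e_0$, so it also lies in $L$.

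Take distinct nonzero points $w_1,w_2,w_3\in\mathbb D$. Since $L$ has transcendence degree at most $2$ over $\mathbb C$, there is a nonzero polynomial $R$ with
$$R(\psi_{w_1},\psi_{w_2},\psi_{w_3})\equiv0.$$
Continue this identity analytically along a loop in $\mathbb C\setminus\{1/\bar w_1,1/\bar w_2,1/\bar w_3\}$ that is based at $0$ and winds $n_j$ times around $1/\bar w_j$. Evaluating at $z=0$ gives
$$R(\zeta^{n_1},\zeta^{n_2},\zeta^{n_3})=0\quad\text{for all }n_1,n_2,n_3\in\mathbb Z,\qquad\text{where }\zeta=\exp(4\pi ik).$$
If $k$ were irrational, $R$ would vanish on a product of three infinite sets and would be the zero polynomial. So $k$ is rational.

Choose a positive integer $n$ with $nk\in\mathbb Z$. Then $e^n$ has finite rank, and (5) gives $(h^2-d)^{2n}=h^ne^n$. Expanding the left side shows that $h$ divides $d^{2n}$ in the ring of finite-rank functions. Hence $h$ has a finite-rank inverse on $U\times U$, and the rest of Section 3 applies unchanged. ∎
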